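\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{Learning Constant-Depth Circuits Deterministically,\\ with Savings beyond the Switching Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fatehpuria, Patel and Servedio \cite{CFPS26} recently gave a randomized online mistake-bound algorithm that learns depth-three circuits of size $n^\gamma$ over $\zo^n$ in time $2^{n-\Omega(n/\gamma)}$. We make their theorem deterministic and extend it to every depth and to exponential sizes. For every $d\ge3$, we learn depth-$d$ circuits of size $s\ge n$ deterministically in time $2^{n-\sigma}$, where
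\[
\sigma=\Omega_d\left(\frac{n}{\log^{d-2}s}\cdot\log\frac{n}{\log^{d-1}s}\right).
\]
This holds up to size $2^{\Omega_d(n^{1/(d-1)})}$, which is the limit for any argument based on margins. For $s\le 2^{n^{1/(d-1)-\varepsilon}}$ it improves the savings given by switching lemmas by a factor of $\Omega(\log n)$. We also obtain polynomial savings for an arbitrary Boolean function of $n^{1-\varepsilon}$ polynomial-size depth-three circuits. For a single such circuit our savings is still of order $n/\gamma$, with a better constant.

The main new ingredient is an approximation of CNFs by analytic continuation. Erase variables at random, together with the clauses that contain them. On every input, the probability that a width-$k$ CNF then accepts is bounded in a complex neighborhood of width $\Omega(1/k)$ of the positive erasure rates, so it can be extrapolated to rate zero. It follows that every small circuit is pointwise close to a function whose Fourier tail is much smaller than the tight bound of Tal. We show that such a tail suffices for deterministic learning.
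\end{abstract}

\section{Introduction}\label{sec:intro}

Polynomial-size DNF formulas can be learned in subexponential time under every distribution \cite{KS04}, but no $2^{o(n)}$-time algorithm is known once a third layer of gates is added. Servedio and Tan \cite{ST17} therefore asked how much can be saved over the time $2^n$ that it takes to memorize a truth table. An algorithm has \emph{savings} $\sigma$ if it runs in time $2^{n-\sigma}$, and it has \emph{polynomial savings} if $\sigma=\Omega(n)$. We study this question in the online mistake-bound model \cite{Lit88}. Algorithms for this model convert to distribution-free PAC algorithms in a standard way.

\medskip\noindent{\bf Prior work: The approaches of \cite{ST17} and \cite{CFPS26}.}
The algorithm of \cite{ST17} draws a random set of live variables and learns each of the resulting subcubes separately. By the multi-switching lemma \cite{IMP12,Has14}, the target is a low-degree polynomial threshold function on almost every subcube. This approach gives savings $n/O(\log s)^{d-2}$ for circuits of depth $d$ and size $s$.

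Chen, Fatehpuria, Patel and Servedio \cite{CFPS26} improved the savings for depth three and size $n^\gamma$ from $\Omega(n/\log n)$ to $\Omega(n/\gamma)$. They too draw a random live set. On each subcube they run the Perceptron algorithm over indicators of assignments to blocks of variables. Their analysis approximates each CNF pointwise, using a Chebyshev polynomial of a random walk on the Johnson graph. For width $k$ and error $2^{-L}$, this construction has degree $O(n^{k/(k+1)}L^{2/(k+1)})$. That bound is trivial for $L\ge\sqrt n$, and a top gate of fan-in $2^L$ requires error about $2^{-L}$.

\subsection{Our main result: Improved savings at every depth and size.}

Logarithms are to base two, and $s\ge n\ge2$ throughout.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $c_d>0$ such that the following holds whenever $\log^{d-1}s\le c_dn$. A deterministic online mistake-bound algorithm learns circuits of depth $d$ and size $s$ over $\zo^n$ in time $2^{n-\sigma}$, where
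\[
\sigma=c_d\cdot\frac{n}{\log^{d-2}s}\cdot\log\frac{n}{\log^{d-1}s}.
\]
\end{theorem}

The case $d=3$, $s=n^\gamma$ is a deterministic form of the main theorem of \cite{CFPS26}. The table lists three cases, with the parameters $d$ and $\beta$ held constant. Both earlier algorithms are randomized.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Class & Earlier savings & This paper\\ \hline
depth $3$, size $n^\gamma$ & $\Omega(n/\gamma)$ \cite{CFPS26} & $\Omega(n/\gamma)$\\
depth $d\ge4$, polynomial size & $\Omega(n/\log^{d-2}n)$ \cite{ST17} & $\Omega(n/\log^{d-3}n)$\\
depth $3$, size $2^{n^\beta}$, $0<\beta<1/2$ & $\Omega(n^{1-\beta})$ \cite{ST17} & $\Omega(n^{1-\beta}\log n)$
\end{tabular}
\end{center}

Theorem~\ref{thm:main} follows from a statement in which the top gate is a threshold gate whose weight may be far larger than $s$.

\begin{theorem}\label{thm:threshold}
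For every $d\ge3$ there are constants $c,C>0$ such that the following holds. Let $L\ge\log s$ be an integer with $u:=n/(L\log^{d-2}s)\ge C$. Consider the functions
\[
F(x)=\ind\Big[w_0+\sum_{i\ge1}w_if_i(x)>0\Big],
\]
where each $f_i$ is a circuit of depth at most $d-1$ and size at most $s$, the $w_i$ are integers with $\sum_{i\ge0}|w_i|\le2^L$, and the sum inside the bracket is never zero. This class can be learned deterministically in the online mistake-bound model with savings $cn\log u/\log^{d-2}s$.
\end{theorem}

\begin{corollary}\label{cor:any}
Let $d\ge3$, and suppose that $v:=n/(r\log^{d-1}s)$ exceeds a constant depending on $d$. Then arbitrary Boolean functions of $r$ circuits of depth $d$ and size $s$ can be learned deterministically with savings $\Omega_d(n\log v/\log^{d-2}s)$.
\end{corollary}

For example, the savings is $\Omega(\varepsilon n/\gamma)$ for an OR of $2^{n^{1-\varepsilon}}$ CNFs of size $n^\gamma$. The same savings holds for any function of $n^{1-\varepsilon}$ depth-three circuits of size $n^\gamma$, and in particular for depth-four circuits of that size with top fan-in $n^{1-\varepsilon}$.

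\begin{remark}
The condition $\log^{d-1}s\le c_dn$ is best possible, up to the constant, for Perceptron margin bounds over any feature space (Section~\ref{sec:limit}). We do not prove that the savings is optimal. One would most like to learn polynomial-size depth-three circuits in time $2^{o(n)}$, or at least with polynomial savings independent of $\gamma$. We achieve neither, and polynomial savings for general depth-four circuits also remains open.
\end{remark}

\noindent{\bf The central tool: Pointwise approximators with small Fourier tails.}
Write $q^{>m}$ for the part of the Fourier expansion of $q$ above degree $m$. Tal \cite{Tal17} proved that a circuit $f$ of depth $D$ and size $s$ satisfies $\|f^{>m}\|_2^2\le 2\cdot2^{-m/O(\log s)^{D-1}}$, and that this is tight. We show that a very small pointwise perturbation of $f$ does better.

\begin{theorem}\label{thm:tails}
For every $D\ge2$ there are constants $c,C>0$ such that the following holds. Let $f:\zo^n\to\zo$ be computed by a circuit of depth at most $D$ and size at most $s$. Let $L\ge\log s$ be an integer, and let $m\le n$ satisfy $u:=m/(L\log^{D-1}s)\ge C$. Then there is a function $q:\zo^n\to\R$ with
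\[
\|f-q\|_\infty\le2^{-L}\qquad\text{and}\qquad\|q^{>m}\|_2\le2^{-cm\log u/\log^{D-1}s}.
\]
\end{theorem}

The factor $\log u$ comes from a new approximation of width-$k$ CNFs (Theorem~\ref{thm:extrapolation}). It needs no random walk, and it remains useful for $L$ almost linear in $n$. Extrapolation has a long history in this area, including approximate inclusion-exclusion \cite{LN90}, Barvinok's interpolation method \cite{Bar16}, and Sherstov's approximators for CNFs \cite{She20}. Continuation along a chain of discs is classical, and its cost is quantified in \cite{Tre20}. The estimate to which we apply it is close in spirit to the bounds of Mansour \cite{Man95} and Tal \cite{Tal17} on the Fourier growth of CNFs.

The bounds given by switching lemmas have also recently been surpassed for explicit functions. A depth-three lower bound of $2^{\omega(\sqrt n)}$ appears in \cite{OAI26}, and Li and Zhong \cite{LZ26} prove correlation bounds of $2^{-\Omega(n\log k/k)}$ against width-$k$ CNFs for a wide range of $k$. We do not use these results.

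\medskip\noindent{\bf The warmup.}
We first treat polynomial-size depth-three circuits directly, with no switching lemma.

\begin{theorem}\label{thm:warmup}
For every sufficiently large constant $\gamma$ and all sufficiently large $n$, depth-three circuits of size $n^\gamma$ can be learned deterministically in the online mistake-bound model in time $2^{n-n/(100\gamma)}$.
\end{theorem}

The proof in \cite{CFPS26}, whose constants were not optimized, gives savings about $n/(6144\gamma)$.

\medskip\noindent{\bf The full result.}
For Theorem~\ref{thm:threshold} we combine Theorem~\ref{thm:tails} with a general learning lemma. The lemma converts a Fourier tail of $2^{-\sigma}$ above degree $n/50$ into savings $\Omega(\sigma)$. Random restrictions occur only in the analysis.

\section{Technical Overview}\label{sec:overview}

\subsection{The new approximation of width-$k$ CNFs (Theorem~\ref{thm:extrapolation})}

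Fix a width-$k$ CNF $g$ and an input $x$. Erase each variable independently with probability $1-e^{-\tau}$, and delete every clause that contains an erased variable. Let $\phi(\tau)$ be the probability that $x$ satisfies the remaining CNF. We want the value $\phi(0)=g(x)$. But we want to use only large rates $\tau$, because then the remaining CNF ignores many variables.

A short induction shows that $|\phi|\le1$ at every complex point within distance $(\ln2)/k$ of $[0,\infty)$. Lagrange interpolation therefore recovers $\phi(\tau)$, with error $2^{-m}$ and coefficients of total size $8^m$, from values at least $1/(6k)$ to the right of $\tau$. Each further step must be accurate enough to survive the coefficients of the earlier steps. After $a$ steps, all rates are at least $a/(6k)$ and the coefficients have total size $2^{O(4^aL)}$. Erasure at these rates saves about $an/k$ bits. We can thus afford $a=\Theta(\log(n/(kL)))$ steps, which is the logarithmic gain in all of our theorems.

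\subsection{The warmup result: learning in time $2^{n-n/(100\gamma)}$}

We split the variables into fixed blocks of constant size. A greedy decision tree reads half of the blocks. On all but exponentially few inputs, it leaves a CNF whose clauses each touch $O(\log s)$ unread blocks. We then erase whole blocks and extrapolate. The CNF becomes a combination of functions that each ignore an $\Omega(1/\gamma)$ fraction of the blocks. There are few possible sets of ignored blocks, so the learner can use all of them at once and has nothing to choose at random.

\subsection{The full result: learning at every depth}

For deeper circuits, the multi-switching lemma reduces each input of the top gate to a CNF or DNF of width $O(\log s)$, which we approximate by extrapolation. We then average these approximators over all restrictions. A fixed large set of variables rarely avoids the erased set, so the average has a small Fourier tail.

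It remains to learn from such a tail. Using all low-degree characters as features would be too slow, since the cost of one prediction would exceed the savings. Instead we cut $[n]$ into short intervals. Every low-degree character has low degree inside at least one of them. This lets us express the low-degree part with features of which few are nonzero on any given input. The high-degree part is expressed with indicators of single points.

\section{Preliminaries}\label{sec:prelims}

\subsection{The learning model and the Perceptron algorithm}

We use the model of \cite{ST17,CFPS26}. The learner holds a hypothesis $h:\zo^n\to\zo$. As long as $h$ differs from the target $F$, an adversary supplies a point where they differ, and the learner updates $h$. Each such round is charged for evaluating $h$ and for updating it. The running time is the worst-case total charge. The learner knows the parameters of the class.

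Say that $Q:\zo^n\to\R$ \emph{separates} $F$ if $Q\ge1$ on $F^{-1}(1)$ and $Q\le-1$ on $F^{-1}(0)$.

\begin{lemma}[Perceptron \cite{Nov62}]\label{lem:perceptron}
Let $\Phi$ map $\zo^n$ to vectors with entries in $\{-1,0,1\}$. Suppose that each $\Phi(x)$ has at most $R$ nonzero entries, which can be listed in time $\poly(n)R$ and have names of length $O(n)$. If $x\mapsto w^*\cdot\Phi(x)$ separates $F$, and $R,\|w^*\|\le2^{O(n)}$, then the Perceptron algorithm over $\Phi$ learns $F$ deterministically in time $\poly(n)R^2\|w^*\|^2$.
\end{lemma}

\begin{proof}
Since $\|\Phi(x)\|^2\le R$, Novikoff's theorem bounds the number of mistakes by $R\|w^*\|^2$. The current weights are integers of $O(n)$ bits, and we store the nonzero ones in a trie. An evaluation or an update accesses at most $R$ of them.
\end{proof}

\subsection{Fourier analysis}

Let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, and write $h=\sum_S\hat h(S)\chi_S$ and $\|h\|_2^2=\E_x h(x)^2=\sum_S\hat h(S)^2$. For $\tau\ge0$ define the norm
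\[
\|h\|_{(\tau)}^2=\sum_Se^{\tau|S|}\hat h(S)^2 .
\]
It is nondecreasing in $\tau$, and it is multiplicative on products of functions of disjoint variables. For $\Lambda\subseteq[n]$ and an \emph{address} $z\in\zo^{[n]\setminus\Lambda}$, let $h|_z$ be the restricted function on $\zo^\Lambda$. Parseval's identity in the variable $z$ gives
\begin{equation}\label{eq:restrict}
\sum_Se^{\tau|S\cap\Lambda|}\hat h(S)^2=\E_z\big\|h|_z\big\|_{(\tau)}^2 .
\end{equation}

\subsection{Circuits and the multi-switching lemma}

Circuits have AND and OR gates of unbounded fan-in, with literals as inputs. Size is the number of gates. Literals have height zero, and the height of a gate is one more than the largest height of its inputs. Depth is the height of the output gate. After complementing if necessary and merging adjacent OR gates, a circuit of depth $d$ and size $s$ is an OR of at most $s+2n\le3s$ literals and AND gates, each of height at most $d-1$. Complementing the target affects none of our arguments.

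A restriction $\rho\sim\calR_p$ leaves each variable live independently with probability $p$, and gives uniformly random values to the other variables.

\begin{lemma}[H{\aa}stad {\cite[Lemma~3.8]{Has14}}; see also \cite{Tal17}]\label{lem:switch}
There is an absolute constant $C_0\ge1$ with the following property. Let $\mathcal G$ be a family of at most $s$ CNFs of width at most $w$, let $t\ge1$ be an integer, and let $\rho\sim\calR_p$. Except with probability $s(C_0pw)^t$, there is a decision tree of depth at most $t$ such that, at each of its leaves, every $g|_\rho$ with $g\in\mathcal G$ is computed by a decision tree of depth at most $\lceil\log2s\rceil$.
\end{lemma}

By complementing, the family may also contain DNFs.

\section{Approximating Width-$k$ CNFs by Extrapolation}\label{sec:extrapolation}

Let $V$ be a finite set. Write $U\sim\mu_\tau$ for a random subset of $V$ that contains each element independently with probability $1-e^{-\tau}$. We say that $U$ \emph{hits} a family $\calH$ of subsets of $V$ if it meets every member of $\calH$. Members of $\calH$ are allowed to be empty.

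\begin{theorem}\label{thm:extrapolation}
For all integers $k,L\ge1$ and $a\ge0$, there are finitely many rates $\tau_i\ge a/(6k)$ and real coefficients $c_i$, with $\sum_i|c_i|\le2^{4^a(L+2)}$, such that every family $\calH$ of sets of size at most $k$ satisfies
\[
\Big|\,\ind[\calH=\emptyset]-\sum_ic_i\Pr_{U\sim\mu_{\tau_i}}[U\text{ hits }\calH]\,\Big|\le2^{-L}.
\]
\end{theorem}

The rates and coefficients do not depend on $\calH$. We begin by extending the hitting probability to complex arguments. Define the polynomial
\[
P_\calH(z)=\sum_{U\subseteq V:\ U\text{ hits }\calH}z^{|U|}(1-z)^{|V|-|U|}.
\]

\begin{lemma}\label{lem:disc}
If every member of $\calH$ has size at most $k$, and $z\in\C$ satisfies $(1+|z|)^k\le2$, then $|P_\calH(z)|\le1$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $\calH=\emptyset$ then $P_\calH=1$, and if $\emptyset\in\calH$ then $P_\calH=0$. Otherwise choose $\{v_1,\dots,v_j\}\in\calH$, and group the hitting sets by the least $i$ with $v_i\in U$. This gives
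\[
P_\calH(z)=\sum_{i=1}^jz(1-z)^{i-1}P_{\calH_i}(z).
\]
Here $\calH_i$ is the family on $V\setminus\{v_1,\dots,v_i\}$ obtained by discarding the sets that contain $v_i$ and removing $v_1,\dots,v_{i-1}$ from the others. By induction,
\[
|P_\calH(z)|\le|z|\sum_{i=1}^k(1+|z|)^{i-1}=(1+|z|)^k-1\le1.\qedhere
\]
\end{proof}

Put $\phi(\tau)=P_\calH(1-e^{-\tau})$. This is an entire function, and for $\tau\ge0$ it is the probability that $U\sim\mu_\tau$ hits $\calH$.

\begin{lemma}\label{lem:strip}
If $\tau\ge0$ and $\zeta\in\C$ satisfies $|\zeta|\le(\ln2)/k$, then $|\phi(\tau+\zeta)|\le1$.
\end{lemma}

\begin{proof}
Let $\calH(U)$ consist of the members of $\calH$ that are disjoint from $U$. For real $\zeta\ge0$, the union of independent samples from $\mu_\tau$ and $\mu_\zeta$ has law $\mu_{\tau+\zeta}$. Hence
\[
\phi(\tau+\zeta)=\E_{U\sim\mu_\tau}P_{\calH(U)}(1-e^{-\zeta}).
\]
Both sides are entire in $\zeta$, so this holds for all $\zeta\in\C$. Since $1+|1-e^{-\zeta}|\le e^{|\zeta|}\le2^{1/k}$, Lemma~\ref{lem:disc} bounds every term of the expectation by $1$ in absolute value.
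\end{proof}

\begin{lemma}\label{lem:step}
Let $h=1/(6k)$. For every integer $m\ge1$ there are reals $\beta_0,\dots,\beta_{m-1}$, depending only on $m$, such that $\sum_j|\beta_j|\le8^m$ and
\[
\Big|\phi(\tau)-\sum_{j=0}^{m-1}\beta_j\,\phi\big(\tau+h+jh/m\big)\Big|\le2^{-m}\qquad\text{for all }\tau\ge0.
\]
\end{lemma}

\begin{proof}
Interpolate $\phi$ at these $m$ points, and evaluate the interpolating polynomial at $\tau$. The Lagrange coefficients satisfy
\[
|\beta_j|=\prod_{\substack{0\le i<m\\ i\ne j}}\frac{m+i}{|i-j|}=\frac m{m+j}\binom{2m-1}m\binom{m-1}j,
\]
so their absolute values sum to at most $2^{2m-1}2^{m-1}\le8^m$. Every interpolation point is within $2h$ of $\tau$. By the remainder formula, the error is at most $(2h)^m|\phi^{(m)}(\xi)|/m!$ for some real $\xi\ge0$. Lemma~\ref{lem:strip} and Cauchy's estimate give $|\phi^{(m)}(\xi)|/m!\le(k/\ln2)^m$. The error is therefore at most $(3\ln2)^{-m}\le2^{-m}$.
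\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrapolation}]
Start with the single term $\phi(0)=\ind[\calH=\emptyset]$. Put $M_0=0$. For $i=1,\dots,a$, put
\[
m_i=3M_{i-1}+L+i,\qquad M_i=M_{i-1}+m_i,
\]
and replace every current term using Lemma~\ref{lem:step} with $m=m_i$. After step $i$, all arguments of $\phi$ are at least $ih$, and the absolute values of the coefficients sum to at most $8^{M_i}$. Step $i$ introduces an error of at most $8^{M_{i-1}}2^{-m_i}=2^{-L-i}$, so the total error is at most $2^{-L}$. Finally, $M_i=4M_{i-1}+L+i$ gives
\[
3M_a=3\sum_{i=1}^a4^{a-i}(L+i)\le4^a(L+4/3).\qedhere
\]
\end{proof}

For a CNF $g$ and a set $U$ of variables, let $g_U$ be the CNF obtained by deleting every clause that contains a variable of $U$. It does not depend on the variables in $U$.

\begin{corollary}\label{cor:cnf}
Let $g$ be a CNF or DNF of width at most $k$, and let $L\ge1$ and $a\ge0$ be integers. Then there is a function $q$ of the same variables with $\|g-q\|_\infty\le2^{-L}$ and $\|q\|_{(a/6k)}\le1+2^{4^a(L+2)}$.
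\end{corollary}

\begin{proof}
Suppose that $g$ is a CNF. Let $A_\tau=\E_{U\sim\mu_\tau}g_U$ and $q=\sum_ic_iA_{\tau_i}$. Given $x$, let $\calH$ consist of the variable sets of the clauses that $x$ falsifies. Then $g_U(x)=1$ exactly when $U$ hits $\calH$, so Theorem~\ref{thm:extrapolation} gives $|g(x)-q(x)|\le2^{-L}$.

The coefficient $\widehat{g_U}(S)$ vanishes unless $S\cap U=\emptyset$, an event of probability $e^{-\tau|S|}$. By Cauchy--Schwarz,
\[
\widehat{A_\tau}(S)^2\le e^{-\tau|S|}\E_U\widehat{g_U}(S)^2 .
\]
Multiplying by $e^{\tau|S|}$ and summing over $S$ gives $\|A_\tau\|_{(\tau)}\le1$. Hence $\|q\|_{(a/6k)}\le\sum_i|c_i|$. If $g$ is a DNF, approximate the CNF $1-g$ and subtract the result from $1$.
\end{proof}

We also record a consequence for approximate degree, although the learning algorithms do not need it.

\begin{corollary}\label{cor:degree}
For integers $1\le L\le n$, every width-$k$ CNF over $\zo^n$ is approximated pointwise to error $2^{1-L}$ by a polynomial of degree at most $8n(L/n)^{1/(12k)}$.
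\end{corollary}

\begin{proof}
Take $a=\lfloor\frac12\ln(n/L)\rfloor$ and $\nu=ne^{-a/(6k)}$. Then $4^aL\le\nu\le e^{1/6}n(L/n)^{1/(12k)}$. In the function $q$ above, omit the terms $g_U$ for which more than $6\nu$ variables lie outside $U$. The remaining terms have degree at most $6\nu$. By the Chernoff bound, the omitted terms have probability at most $2^{-6\nu}$ at each rate. The additional error is at most $2^{4^a(L+2)-6\nu}\le2^{-L}$.
\end{proof}

This degree is $o(n)$ whenever $k=o(\log(n/L))$. The bound of \cite{CFPS26} is stronger for small $L$, but is trivial for $L\ge\sqrt n$. Sherstov's bound $O(2^{k/2}n^{k/(k+1)}L^{1/(k+1)})$ \cite{She20} is trivial for $k\ge\sqrt{2\log n}$.

\section{Warm-up: Learning Depth-$3$ Circuits in Time $2^{n-n/(100\gamma)}$}\label{sec:warmup}

In this section $s=n^\gamma$, where $\gamma$ is a large constant, and asymptotic notation refers to $n\to\infty$ with $\gamma$ fixed. The target $F$ is an OR of at most $3s$ CNFs. Each of them has at most $s$ clauses with more than one literal.

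\subsection{Blocks and features}

Let $b=\lceil\sqrt\gamma\,\rceil$ and $B=\lfloor n/b\rfloor$. Fix a partition of $[n]$ into $B$ blocks, each of size at least $b$. Put
\[
j=\lfloor B/(80\gamma)\rfloor,\qquad k=\lceil4.2\ln s\rceil .
\]
We use block indicator features, as in \cite{CFPS26}, but we let the ignored blocks range over the whole partition. For every set $J$ of $j$ blocks and every assignment $y$ to the variables outside these blocks, there is a feature $\ind[x\text{ agrees with }y]$. For every $y\in\zo^n$ there is also a feature $\ind[x=y]$. Every input has exactly $\binom Bj+1$ nonzero features. The algorithm runs the Perceptron over this feature map.

\subsection{Reducing the width}

The next lemma is a block version of the greedy width reduction of Bshouty \cite{Bsh96}. Call a clause \emph{wide} at a node of a decision tree if it is not yet satisfied and it touches more than $k$ unread blocks.

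\begin{lemma}\label{lem:width}
For each of the CNFs $g$, there is a decision tree that reads $T=\lfloor B/2\rfloor$ whole blocks on every path and has the following property. At most a $2^{-B/3000}$ fraction of all inputs reach a leaf at which some clause of $g$ is wide.
\end{lemma}

\begin{proof}
Suppose that $N>0$ clauses are wide before step $t$. Some unread block is touched by at least $kN/B$ of them. Read that block, and let $\xi_t$ be the fraction of the wide clauses touching it that become satisfied. At most $N\exp(-\xi_tk/B)$ clauses remain wide. If no clause is wide before step $t$, read any unread block and put $\xi_t=1$.

For a uniformly random input, $\xi_t\in[0,1]$ has conditional expectation at least $1/2$ given the earlier steps. By the Azuma--Hoeffding inequality, for large $n$,
\[
\Pr\Big[\sum_{t\le T}\xi_t\le0.24B\Big]\le\exp\big(-2(0.009B)^2/T\big)\le2^{-B/3000}.
\]
Outside this event no wide clause remains, because $s\exp(-0.24k)<1$.
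\end{proof}

\subsection{A linear separator}

\begin{lemma}\label{lem:blocks}
Each of the CNFs $g$ is approximated pointwise to error $1/(12s)$ by a function $h_*+\sum_{|J|=j}h_J$. Here $h_J$ does not depend on the blocks in $J$ and satisfies $\|h_J\|_\infty\le2^{o(n)}$. The function $h_*$ takes values in $\zo$ and is nonzero on at most $2^{n-B/3000}$ inputs.
\end{lemma}

\begin{proof}
Take the tree of Lemma~\ref{lem:width}, and call a leaf \emph{good} if it has no wide clause. Let $h_*$ equal $g$ on the inputs that reach other leaves, and zero elsewhere.

We apply Theorem~\ref{thm:extrapolation} with $L=\lceil\log24s\rceil$ and $a=\lfloor0.7\ln n\rfloor$. Since $4^a\le n^{0.971}$, we have $W:=\sum_i|c_i|\le2^{o(n)}$. At a good leaf $\pi$, let $V$ be the set of unread blocks. For $U\subseteq V$, let $g_{\pi,U}$ be the restricted CNF with every clause that touches a block of $U$ deleted. Given an input that reaches $\pi$, let $\calH$ consist of the sets of unread blocks touched by its falsified clauses. These sets have size at most $k$, so on such inputs
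\[
\Big|g-\sum_ic_i\E_{U\sim\mu_{\tau_i}}g_{\pi,U}\Big|\le\frac1{24s}.
\]
Every rate satisfies $\tau_i\ge a/(6k)=(1-o(1))/(36\gamma)$, and $|V|\ge B/2$. Thus $\E|U|\ge B/(73\gamma)$, and the Chernoff bound gives $\Pr[|U|<j]\le2^{-\Omega(n)}$. Omitting the terms with $|U|<j$ adds an error of at most $W2^{-\Omega(n)}\le1/(24s)$.

For $|U|\ge j$, let $J(U)$ be the first $j$ blocks of $U$. Let $\ind_\pi$ be the indicator of reaching $\pi$, and define
\[
h_J=\sum_{\pi\text{ good}}\ind_\pi\sum_ic_i\E_{U\sim\mu_{\tau_i}}\big[\ind[|U|\ge j,\ J(U)=J]\cdot g_{\pi,U}\big].
\]
A leaf contributes to $h_J$ only if its path reads no block of $J$. Hence $h_J$ does not depend on those blocks. Every input reaches exactly one leaf, so $\|h_J\|_\infty\le W$.
\end{proof}

\subsection{Performance of the online algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
Let $q_1,q_2,\dots$ be the approximators of the at most $3s$ CNFs. Their errors sum to at most $1/4$, so $Q=4\sum_iq_i-2$ separates $F$. A function that ignores the blocks in $J$ is a linear combination of at most $2^{n-jb}$ features, with its values as the coefficients. The functions $h_*$ are combinations of point features. Therefore $Q=w^*\cdot\Phi$ with
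\[
\|w^*\|^2\le2^{o(n)}\left(\binom Bj2^{n-jb}+2^{n-B/3000}\right).
\]
For large $\gamma$ we have $jb\le B/3000$ and $\binom Bj\le(220\gamma)^j\le2^{jb/20}$. By Lemma~\ref{lem:perceptron}, the running time is at most
\[
2^{o(n)}\binom Bj^{3}2^{n-jb}\le2^{n-0.85jb+o(n)}.
\]
Since $jb=n/(80\gamma)-O(1)$ and $0.85/80>1/100$, the theorem follows.
\end{proof}

\section{Learning Depth-$d$ Circuits}\label{sec:full}

\subsection{Reducing the depth}

Let $f$ have depth at most $D$ and size at most $s$, where $D\ge2$. With $C_0$ as in Lemma~\ref{lem:switch}, put
\[
k=\lceil\log2s\rceil,\qquad p=(4C_0)^{-(D-1)}k^{-(D-2)} .
\]
The following is the usual iteration of the multi-switching lemma, stopped one level before the output.

\begin{lemma}\label{lem:depth}
Let $t\ge1$ be an integer and let $\rho\sim\calR_p$. Except with probability $Ds2^{-t}$, there is a decision tree of depth at most $2^{D-1}t$ at each leaf of which $f|_\rho$ is a CNF or DNF of width at most $k$.
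\end{lemma}

\begin{proof}
Sample $\rho$ by composing independent restrictions $\rho_i\sim\calR_{p_i}$ for $1\le i\le D-1$, where $p_1=1/(4C_0)$ and $p_i=1/(4C_0k)$ for $i\ge2$. After stage $i$ we maintain a tree of depth at most $(2^i-1)t$. At each of its leaves, every gate of height at most $i$ is to be computed by a decision tree of depth at most $k$. Initially the tree is a single leaf.

At a leaf of the tree from stage $i-1$, the gates of height $i$ are CNFs or DNFs. Their width is at most $1$ if $i=1$, and at most $k$ otherwise. Apply Lemma~\ref{lem:switch} to this family, with the restriction $\rho_i$ and the depth $2^{i-1}t$. By a union bound over the leaves, some application fails with probability at most
\[
2^{(2^{i-1}-1)t}\cdot s\,4^{-2^{i-1}t}\le s2^{-t}.
\]
If none fails, restrict the old tree by $\rho_i$ and attach the new trees at its remaining leaves. This completes stage $i$. After stage $D-1$, at every leaf, the output gate is an AND or an OR of decision trees of depth at most $k$.
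\end{proof}

\subsection{The Fourier tail bound}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Constants in this proof depend only on $D$, and we take $u$ to be sufficiently large. Put
\[
a=\left\lfloor\tfrac14\log u\right\rfloor,\qquad\tau=\frac a{6k},\qquad\sigma=\frac{p\tau m}4,\qquad t=\left\lfloor\frac\sigma{2^{D+1}}\right\rfloor .
\]
We have $\tau\le1$ because $u\le n\le s$. Since $k\le3\log s$ and $a\ge\frac18\log u$, there is a constant $c_1>0$ with
\begin{equation}\label{eq:sigma}
\sigma\ge c_1\frac{m\log u}{\log^{D-1}s}=c_1uL\log u .
\end{equation}

\medskip\noindent{\bf The approximator.}
Identify a restriction with its live set $\Lambda$ and its address $z$. Call $(\Lambda,z)$ \emph{good} if it has a tree as in Lemma~\ref{lem:depth}, and fix one such tree. Its depth is at most $\sigma/4$. At each leaf $\pi$, let $q_\pi$ be the approximator given by Corollary~\ref{cor:cnf}. It is a function of the live variables that are not read on the path to $\pi$. Put $h_{\Lambda,z}=\sum_\pi\ind_\pi q_\pi$.

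Define $G_\Lambda,H_\Lambda:\zo^n\to\R$ one subcube at a time. If $(\Lambda,z)$ is good, let $G_\Lambda|_z=h_{\Lambda,z}$ and $H_\Lambda|_z=0$. Otherwise let $G_\Lambda|_z=0$ and $H_\Lambda|_z=f|_z$. For every $\Lambda$ we have $\|f-G_\Lambda-H_\Lambda\|_\infty\le2^{-L}$. Now let $\Lambda$ contain each variable independently with probability $p$, and set
\[
G=\E_\Lambda G_\Lambda,\qquad H=\E_\Lambda H_\Lambda,\qquad q=G+H .
\]
Then $\|f-q\|_\infty\le2^{-L}$.

\medskip\noindent{\bf The tail of $H$.}
By Jensen's inequality and Lemma~\ref{lem:depth},
\[
\|H\|_2^2\le\E_\Lambda\|H_\Lambda\|_2^2\le Ds2^{-t}\le2^{-t/2}.
\]
The last step uses \eqref{eq:sigma} and $L\ge\log s$.

\medskip\noindent{\bf The tail of $G$.}
A leaf at depth $|\pi|$ satisfies
\[
\|\ind_\pi\|_{(\tau)}=2^{-|\pi|}(1+e^\tau)^{|\pi|/2}\le2^{-|\pi|}2^{\sigma/4},
\]
and $\sum_\pi2^{-|\pi|}=1$. The functions $\ind_\pi$ and $q_\pi$ depend on disjoint variables. Using $4^a\le\sqrt u$ and \eqref{eq:sigma}, we get
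\[
\|h_{\Lambda,z}\|_{(\tau)}\le2^{\sigma/4}\big(1+2^{4^a(L+2)}\big)\le2^{\sigma/4+1+3\sqrt uL}\le2^{\sigma/2}.
\]
By \eqref{eq:restrict}, it follows that for every $\Lambda$,
\begin{equation}\label{eq:weighted}
\sum_Se^{\tau|S\cap\Lambda|}\widehat{G_\Lambda}(S)^2\le2^\sigma .
\end{equation}
If $|S|>m$ then, since $1-e^{-\tau}\ge\tau/2$,
\[
\E_\Lambda e^{-\tau|S\cap\Lambda|}=\big(1-p(1-e^{-\tau})\big)^{|S|}\le e^{-p\tau m/2}=e^{-2\sigma}.
\]
For these sets $S$, Cauchy--Schwarz gives
\[
\hat G(S)^2\le e^{-2\sigma}\E_\Lambda\Big[e^{\tau|S\cap\Lambda|}\widehat{G_\Lambda}(S)^2\Big].
\]
Summing over $S$ and applying \eqref{eq:weighted} yields $\|G^{>m}\|_2^2\le2^{\sigma}e^{-2\sigma}\le2^{-\sigma}$.

\medskip
Altogether $\|q^{>m}\|_2\le2^{-\sigma/2}+2^{-t/4}\le2^{-\sigma/2^{D+5}}$. By \eqref{eq:sigma}, this proves the theorem.
\end{proof}

\subsection{Deterministic learning from a Fourier tail}

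\begin{proposition}\label{prop:learn}
For each integer $1\le\ell\le n$ there is a deterministic online algorithm with the following guarantee. Let $1\le K\le2^{O(n)}$, and suppose that some function $Q$ separates the target $F$ and satisfies
\[
\|Q\|_2\le K\qquad\text{and}\qquad\|Q^{>n/50}\|_2\le K2^{-\ell/2}.
\]
Then the algorithm learns $F$ in time $\poly(n)K^22^{n-\ell/2}$.
\end{proposition}

\begin{proof}
Fix disjoint intervals $I_1,\dots,I_r\subseteq[n]$ of length $\ell$, where $r=\lfloor n/\ell\rfloor\ge n/(2\ell)$. For each $j\le r$, each address $z\in\zo^{[n]\setminus I_j}$, and each $T\subseteq I_j$ with $|T|\le\ell/25$, use the feature
\[
\Phi_{j,z,T}(x)=\ind[x_{[n]\setminus I_j}=z]\cdot\chi_T(x).
\]
Also use the point features $\Phi_y(x)=\ind[x=y]$. The binary entropy of $1/25$ is less than $1/4$, so each interval has at most $2^{\ell/4}$ such subsets $T$. Every input therefore has at most $R=2n2^{\ell/4}$ nonzero features. The algorithm runs the Perceptron over $\Phi$.

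If $|S|\le n/50$, then some $j$ satisfies $|S\cap I_j|\le n/(50r)\le\ell/25$. Assign $S$ to the least such $j$, and let $Q_j$ be the sum of $\hat Q(S)\chi_S$ over the sets assigned to $j$. Then
\[
Q=Q^{>n/50}+\sum_jQ_j\qquad\text{and}\qquad\sum_j\|Q_j\|_2^2\le K^2 .
\]
Every restriction $Q_j|_z$ to the variables of $I_j$ has degree at most $\ell/25$. Define $w^*_{j,z,T}=\widehat{Q_j|_z}(T)$ and $w^*_y=Q^{>n/50}(y)$. Then $w^*\cdot\Phi=Q$, and Parseval's identity on each subcube gives
\[
\|w^*\|^2=2^{n-\ell}\sum_j\|Q_j\|_2^2+2^n\|Q^{>n/50}\|_2^2\le2K^22^{n-\ell}.
\]
Lemma~\ref{lem:perceptron} now gives the stated running time.
\end{proof}

\subsection{Concluding the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Apply Theorem~\ref{thm:tails} to each $f_i$, with $D=d-1$, $m=n/50$, and $L+1$ in place of $L$. Its parameter is then at least $u/100\ge\sqrt u$, provided $C$ is large. We obtain functions $q_i$ with $\|f_i-q_i\|_\infty\le2^{-L-1}$ and $\|q_i^{>n/50}\|_2\le2^{-\sigma}$, where
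\[
\sigma=c'\frac{n\log u}{\log^{d-2}s}=c'uL\log u
\]
for a constant $0<c'\le1$ depending only on $d$. Note that $\sigma\le n$, since $u\le s$.

The sum $w_0+\sum_iw_if_i$ is always a nonzero integer, and replacing each $f_i$ by $q_i$ changes it by at most $1/2$. Hence $Q=2(w_0+\sum_iw_iq_i)$ separates $F$. With $K=2^{L+2}$ we have $\|Q\|_2\le K$ and $\|Q^{>n/50}\|_2\le K2^{-\sigma}$. Proposition~\ref{prop:learn}, with $\ell=\lfloor\sigma\rfloor$, learns $F$ in time $\poly(n)2^{2L}2^{n-\sigma/2}$. Since $\log n\le L\le\sigma/(c'u)$, this is at most $2^{n-\sigma/4}$ when $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the target as an OR of at most $3s$ circuits $f_i$ of depth at most $d-1$. It is the indicator that the odd integer $2\sum_if_i-1$ is positive. The total weight is at most $7s$, so we may apply Theorem~\ref{thm:threshold} with $L=\lceil\log7s\rceil\le5\log s$. Then $u\ge n/(5\log^{d-1}s)$, and the theorem follows for a sufficiently small $c_d$.
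\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
We use a standard dominant-term construction. Let $F=G(F_1,\dots,F_r)$. Absorbing complements into $G$, we may assume that each $F_j$ is an OR of at most $3s$ literals and AND gates. Let $N_j(x)$ be the number of these that are true, and put
\[
P=\sum_{y\in\zo^r}(2G(y)-1)\prod_{j:\,y_j=1}2rN_j .
\]
Fix $x$, and let $y^*=(F_1(x),\dots,F_r(x))$. The nonzero terms are those with $y\le y^*$. Relative to the term for $y^*$, the other terms have total absolute value at most $(1+1/(2r))^r-1<1$. So $P(x)\ne0$, and $P(x)>0$ exactly when $F(x)=1$.

Now expand the products. Each nonconstant monomial is an AND of at most $r$ literals and AND gates. After merging, it is a circuit of depth at most $d-1$ and size at most $rs\le s^2$. The total weight is at most $(1+6rs)^r\le s^{5r}$. Apply Theorem~\ref{thm:threshold} with size $s^2$ and $L=\lceil5r\log s\rceil$, for which $u=\Omega_d(v)$.
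\end{proof}

\subsection{The range of sizes}\label{sec:limit}

Every parity on $n$ variables has a depth-$d$ circuit of size $n2^{O(n^{1/(d-1)})}$ \cite{Has86}. So the class in Theorem~\ref{thm:main} contains all parities once $\log^{d-1}s$ is a large constant multiple of $n$. At that point the Perceptron margin bound gives no savings, whatever features are used.

To see this, let $\Phi$ be any real feature map with $\|\Phi(x)\|^2\le R$. Suppose that for every $S$ there is a vector $w_S$ with $\chi_S(x)\,w_S\cdot\Phi(x)\ge1$ for all $x$. Averaging over $x$ gives $\|w_S\|\,\|\hat\Phi(S)\|\ge1$, where $\hat\Phi(S)=\E_x\chi_S(x)\Phi(x)$. By Parseval's identity, $\sum_S\|\hat\Phi(S)\|^2\le R$. Hence $R\|w_S\|^2\ge2^n$ for some $S$.

\end{document}
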